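\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cyl}{\mathrm{Cyl}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\rt}{\mathsf{r}_t}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\spn}{\mathrm{sp}_n}

\begin{document}

\title{A short proof of the orbifold DT/PT vertex correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the 3-leg DT/PT correspondence for the $\Z_n$-vertex by adding one cell at a time to the third leg. A single lemma of linear algebra describes the effect on both vertices, and the induction starts from the skew Cauchy identity. The argument also gives the correction factor when the third leg is not multi-regular.
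\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Donaldson--Thomas (DT) and Pandharipande--Thomas (PT) invariants of a toric Calabi--Yau 3-fold are assembled from local series, called topological vertices, which are indexed by three partitions $\lambda,\mu,\nu$. The DT vertex counts 3D partitions \cite{ORV}, and the PT vertex counts labelled box configurations \cite{PT}. Pandharipande and Thomas conjectured that the ratio of the two is the MacMahon function, and proved this when one leg is empty. Jenne, Webb and Young \cite{JWY} proved the 3-leg case by dimer and double-dimer condensation. Wall-crossing gives another approach. Stoppa and Thomas \cite{ST} used motivic Hall algebras to prove the corresponding identity of Euler characteristics at a point of any Cohen--Macaulay space curve, and Kuhn, Liu and Thimm \cite{KLT} treated the $K$-theoretic vertex.

For orbifolds with transverse $A_{n-1}$ singularities, the box $(i,j,k)$ receives the color $i-j$ modulo $n$. This gives the DT $\Z_n$-vertex $V^n_{\lambda\mu\nu}$ of Bryan, Cadman and Young \cite{BCY} and the PT $\Z_n$-vertex $W^n_{\lambda\mu\nu}$ of Zhang and Lin, see \cite{Lin}. Let $|\nu|_l$ be the number of cells of $\nu$ of color $l\in\Z_n$. The partition $\nu$ is \emph{multi-regular} if this number does not depend on $l$. The following statement was conjectured by Zhang, who proved its 1-leg case. It is the main theorem of Lin's paper \cite[Theorem 6.2]{Lin}.

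\begin{theorem}[see Section \ref{sec-proof}]\label{main}
For all $n\geq1$, all partitions $\lambda,\mu$ and every multi-regular $\nu$,
\[
V^n_{\lambda\mu\nu}=V^n_{\emptyset\emptyset\emptyset}\,W^n_{\lambda\mu\nu}.
\]
\end{theorem}

Lin's argument rests on the double-dimer description of \cite{JWY}, on three condensation recurrences for each vertex together with the computation of their weights, and on Zhang's 1-leg theorem. A global orbifold DT/PT correspondence for multi-regular classes was proved with motivic Hall algebras by Beentjes, Calabrese and Rennemo \cite{BCR}.

We give a direct proof of Theorem \ref{main}. Its inputs are the Jordan normal form, two standard properties of the Euler characteristic, and the tableau formula and Cauchy identity for skew Schur functions. It yields the following stronger statement, whose 1-leg case is also due to Zhang (see \cite[Remark 6.4]{Lin}, and Remark \ref{comparison} below).

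\begin{theorem}[see Section \ref{sec-proof}]\label{general}
For all $n\geq1$ and all partitions $\lambda,\mu,\nu$,
\[
V^n_{\lambda\mu\nu}=O_\nu\,V^n_{\emptyset\emptyset\emptyset}\,W^n_{\lambda\mu\nu},
\qquad
O_\nu:=\prod_{l\in\Z_n}V^n_{\emptyset\emptyset\emptyset}(q_l,q_{l+1},\dots,q_{l+n-1})^{|\nu|_{l-1}-2|\nu|_l+|\nu|_{l+1}}.
\]
\end{theorem}

The idea is to keep a separate variable $q_c$ for each diagonal slice $i-j=c$. Each vertex counts the graded submodules of a $\C[x,y,z]$-module. Adding a cell to $\nu$ on the diagonal $t$ changes these modules only in the slice $t$, and there only by one infinite column of boxes. Once a submodule is fixed in all other slices, its choices in the slice $t$ are the submodules of a $\C[z]$-module. These are counted by a palindromic polynomial, times $(1-q_t)^{-1}$ if the column is present. Hence both vertices change by the same substitution of variables, up to elementary factors, and the theorem reduces to the case $\nu=\emptyset$. The labels of the PT boxes need no separate treatment, and no normalizing monomial has to be computed.

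The closest earlier work is that of Godar and Young \cite{GY}. They proved the uncolored 1-leg and 2-leg correspondences bijectively with the toggles of Pak \cite{Pak}, and left the extension to three legs open. Our Lemma \ref{toggle} is a version of the toggle for subspaces in place of sets of boxes. It is an identity of Euler characteristics and not a bijection. The device of fixing a subrepresentation away from one vertex of a quiver is borrowed from the mutation of $F$-polynomials by Derksen, Weyman and Zelevinsky \cite{DWZ}, which in turn extends the reflection functors of \cite{BGP}. Diagonal slicing comes from \cite{OR,ORV}, and our treatment of $\nu=\emptyset$ is the 2-leg argument of \cite{PT} with the colors retained.

Section 2 expresses both vertices as counts of submodules, and Section 3 proves the toggle lemma. Sections 4 and 5 give the initial value and the recurrence for the DT and PT vertices respectively. Section 6 compares them.

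\section{Preliminaries}

\subsection{Partitions and formal series}
Let $\N=\Z_{\geq0}$. We identify a partition with its diagram, a finite down-closed subset of $\N^2$. The \emph{content} of $(i,j)$ or of $(i,j,k)$ is $i-j$. A cell is \emph{addable} or \emph{removable} if adding or removing it gives a partition. We will use the following fact:
\begin{equation}\label{corner}
\text{an addable cell and a removable cell of a partition have different contents.}
\end{equation}
Indeed, if $(i,j)$ is removable, the first missing cell on its diagonal is $(i+1,j+1)$. This is not addable because $(i+1,j)$ is missing.

Let $\Lambda=\Z[[q_c:c\in\Z]]$ be the ring of all formal sums of monomials in the $q_c$. We write $F\doteq G$ if $F=mG$ for a Laurent monomial $m$. Then
\begin{equation}\label{normalize}
\text{if $F,G\in\Lambda$ have constant term $1$ and $F\doteq G$, then $F=G$,}
\end{equation}
because $m$ occurs in $F$ and $m^{-1}$ occurs in $G$. For $t\in\Z$, the ring $\Lambda_t=\Z[q_t^{\pm1}][[q_c:c\neq t]]$ has the involutive automorphism
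\[
\rt:\qquad q_t\mapsto q_t^{-1},\qquad q_{t\pm1}\mapsto q_{t\pm1}q_t,\qquad q_c\mapsto q_c\quad(|c-t|>1).
\]
We regard $\Lambda$ and $\Lambda_t$ as subrings of $\Z((q_t))[[q_c:c\neq t]]$.

For partitions written as sequences of parts, $\eta\succ\zeta$ means $\eta_0\geq\zeta_0\geq\eta_1\geq\zeta_1\geq\cdots$. We recall two facts from \cite[Section I.5]{Mac}. First, by the tableau formula and the symmetry of skew Schur functions,
\begin{equation}\label{tableau}
s_{\eta/\zeta}(u_0,u_1,\dots)=\sum\prod_{r\geq0}u_r^{\left||\eta^r|-|\eta^{r+1}|\right|}.
\end{equation}
Here one may sum either over the chains $\eta=\eta^0\succ\eta^1\succ\cdots$ that stabilize at $\zeta$, or over the chains $\zeta=\eta^0\prec\eta^1\prec\cdots$ that stabilize at $\eta$. Second, the skew Cauchy identity \cite[I.5, Example 26]{Mac} states that
\begin{equation}\label{cauchy}
\sum_\eta s_{\eta/\sigma}(\mathbf u)\,s_{\eta/\tau}(\mathbf v)=\prod_{r,r'\geq0}\frac1{1-u_rv_{r'}}\;\sum_\eta s_{\tau/\eta}(\mathbf u)\,s_{\sigma/\eta}(\mathbf v).
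\end{equation}
We will always take
\[
u_r=q_0q_1\cdots q_r,\qquad v_r=q_{-1}q_{-2}\cdots q_{-r}\qquad(r\geq0).
\]
Although $v_0=1$, the sums in \eqref{cauchy} converge in $\Lambda$, since in each term the degrees in $\mathbf u$ and in $\mathbf v$ differ by a constant.

\subsection{Counting graded submodules}
Let $R=\C[x,y,z]$ with its standard $\Z^3$-grading. \emph{All modules and submodules are $\Z^3$-graded.} The \emph{slice} $E_c$ of an $R$-module $E$ is the sum of its graded pieces of content $c$. Thus $xE_c\subset E_{c+1}$, $yE_c\subset E_{c-1}$ and $zE_c\subset E_c$.

Call $E$ \emph{admissible} if $E[d]=\{m\in E:(x,y,z)^dm=0\}$ is finite-dimensional for every $d$. A submodule of dimension $d$ lies in $E[d]$. So for each finitely supported $\mathbf d=(d_c)_{c\in\Z}$, the submodules $Q\subset E$ with $\dim Q_c=d_c$ for all $c$ form a projective variety $\Gr_{\mathbf d}(E)$, possibly reducible. Put
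\[
Z(E)=\sum_{\mathbf d}\chi(\Gr_{\mathbf d}(E))\prod_cq_c^{d_c}\in\Lambda ,
\]
where $\chi$ is the topological Euler characteristic. This series has constant term $1$, and it has finitely many terms of each total degree.

We use two standard properties of $\chi$ for complex projective varieties.
\begin{itemize}
\item[(E1)] For a morphism $\varphi:X\to Y$, the function $p\mapsto\chi(\varphi^{-1}(p))$ is constructible, and its integral with respect to $\chi$ is $\chi(X)$. Hence a linear relation among the Euler characteristics of varieties over $Y$ holds if it holds for the fibers over each point.
\item[(E2)] If an algebraic torus acts on $X$, then $X$ and its fixed locus have the same Euler characteristic.
\end{itemize}

\subsection{The orbifold topological vertices}
The partitions $\lambda$ and $\mu$ are fixed from now on, and $\nu$ will vary. Let $\Cyl_1,\Cyl_2,\Cyl_3$ be the sets of $(i,j,k)\in\Z^3$ with $(j,k)\in\lambda$, with $(k,i)\in\mu$, and with $(i,j)\in\nu$, respectively. Let $\mathrm{II}$ and $\mathrm{III}$ be the finite sets of points lying in exactly two and exactly three cylinders. Let $\mathrm I^-$ be the set of points of the cylinders that have a negative coordinate. Put
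\[
\pi_{\min}=\N^3\cap(\Cyl_1\cup\Cyl_2\cup\Cyl_3),\qquad
\omega_\nu=\prod_{(i,j,k)\in\mathrm{II}}q_{i-j}^{-1}\prod_{(i,j,k)\in\mathrm{III}}q_{i-j}^{-2}.
\]
The monomial $\omega_\nu$ records the renormalized volume of $\pi_{\min}$. Write $\spn$ for the specialization $q_c\mapsto q_{c\bmod n}$.

\begin{definition}[\cite{BCY}; {\cite[Definition 3.4]{Lin}}]\label{def-DT}
A \emph{3D partition asymptotic to} $(\lambda,\mu,\nu)$ is a down-closed set $\pi\subset\N^3$ that consists of $\pi_{\min}$ and finitely many further boxes. The DT $\Z_n$-vertex is
\[
V^n_{\lambda\mu\nu}=\spn(\omega_\nu\sV_\nu),\qquad \sV_\nu:=\sum_\pi\prod_{(i,j,k)\in\pi\setminus\pi_{\min}}q_{i-j}.
\]
\end{definition}

Let $D_\nu$ be the vector space with basis $e_{(i,j,k)}$ indexed by $S_\nu=\N^3\setminus\pi_{\min}$, and set $e_{(i,j,k)}=0$ at all other points of $\Z^3$. Since $S_\nu$ is up-closed, the rules
\[
xe_{(i,j,k)}=e_{(i,j-1,k)},\qquad ye_{(i,j,k)}=e_{(i-1,j,k)},\qquad ze_{(i,j,k)}=e_{(i,j,k-1)}
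\]
define an $R$-module. We give $e_{(i,j,k)}$ the degree $(-j,-i,-k)$, which has content $i-j$. Up to exchanging $x$ and $y$, this module is the graded dual of the monomial ideal $I$ spanned by $S_\nu$. It is admissible, because $D_\nu[d]$ is dual to $I/(x,y,z)^dI$. Its finite-dimensional submodules are exactly the spans of the sets $\pi\setminus\pi_{\min}$, so
\[
\sV_\nu=Z(D_\nu).
\]

On the PT side, let $\bM=\bM_1\oplus\bM_2\oplus\bM_3$, where
\[
\bM_1=\frac{\C[x^{\pm1},y,z]}{(y^jz^k:(j,k)\notin\lambda)},\quad
\bM_2=\frac{\C[x,y^{\pm1},z]}{(z^kx^i:(k,i)\notin\mu)},\quad
\bM_3=\frac{\C[x,y,z^{\pm1}]}{(x^iy^j:(i,j)\notin\nu)}.
\]
Put $\one=(1,1,1)\in\bM$ and $N_\nu=\bM/R\one$. The graded pieces of $N_\nu$ have dimension $1$ on $\mathrm I^-\cup\mathrm{II}$, dimension $2$ on $\mathrm{III}$, and vanish elsewhere. A nonzero piece with a coordinate less than $-d$ is not killed by the $d$-th power of the corresponding variable, so $N_\nu$ is admissible.

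The \emph{labelled box configurations} of \cite[Section 2.5]{PT} are, by construction, a notation for the finite-dimensional submodules $Q\subset N_\nu$. One places a box in each degree where $Q$ is nonzero. If $Q$ is a line in a 2-dimensional piece, that line is the label of the box. The stacking rules say that $Q$ is stable under $x,y,z$, and the length of a box is the dimension of $Q$ in its degree. The PT vertex sums the Euler characteristics of the components of the space of configurations, weighted by their colored lengths and by $\omega_\nu$. In our notation this reads as follows.

\begin{definition}[{\cite[Definition 3.10]{Lin}}]\label{def-PT}
The PT $\Z_n$-vertex is
\[
W^n_{\lambda\mu\nu}=\spn(\omega_\nu\sW_\nu),\qquad \sW_\nu:=Z(N_\nu).
\]
\end{definition}

Finally, let $\sigma$ and $\tau$ be the partitions that list the heights of the first two legs:
\[
\sigma_j=\#\{k:(j,k)\in\lambda\},\qquad \tau_i=\#\{k:(k,i)\in\mu\}\qquad(i,j\geq0).
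\]

\section{The toggle lemma}

A \emph{column} is a $\C[z]$-module with a homogeneous basis $b_0,b_1,b_2,\dots$ such that $zb_0=0$ and $zb_r=b_{r-1}$ for $r\geq1$. A column has exactly one submodule of each finite dimension, and the quotient by such a submodule is again a column.

\begin{lemma}\label{toggle}
Let $E'\to E$ be a surjection of admissible $R$-modules whose kernel is a column $C$ contained in the slice $E'_t$. Assume that
\begin{itemize}
\item[(a)] whenever $v\in E'_{t-1}$ and $w\in E'_{t+1}$ satisfy $xv=yw$, there is $m\in E'_t$ with $(v,w)=(ym,xm)$;
\item[(b)] the space $\{m\in E_t:xm=ym=0\}$ has finite dimension $\kappa$.
\end{itemize}
Then $Z(E)\in\Lambda_t$ and
\[
(1-q_t)\,Z(E')=q_t^\kappa\,\rt Z(E).
\]
\end{lemma}

\begin{proof}
Identify $E'_c$ with $E_c$ for $c\neq t$. Fix the dimensions $(d_c)_{c\neq t}$ and put $p=d_{t-1}+d_{t+1}$. Let $X_r$ and $X'_r$ be the varieties of submodules of $E$ and $E'$ with these dimensions and with $d_t=r$. They are empty for $r<0$. We must show that $X_r$ is empty for large $r$ and that
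\begin{equation}\label{coefficient}
\chi(X'_r)-\chi(X'_{r-1})=\chi(X_{p+\kappa-r})\qquad(r\in\Z).
\end{equation}
The map $Q\mapsto\bigoplus_{c\neq t}Q_c$ sends the three varieties in \eqref{coefficient} to a common Grassmannian. By (E1), it suffices to compare the fibers. So fix a family $(Q_c)_{c\neq t}$ with the given dimensions that comes from a submodule of $E$ or of $E'$. Let $F(q)$ and $F'(q)$ be the series whose coefficients of $q^r$ are the Euler characteristics of the fibers of $X_r$ and $X'_r$ over this family.

\emph{Step 1: the fibers.} Put $B=E_{t-1}\oplus E_{t+1}$ and $P=Q_{t-1}\oplus Q_{t+1}\subset B$, so that $\dim P=p$. Define
\[
\alpha:B\to E_t,\quad(v,w)\mapsto xv-yw,\qquad\qquad\beta:E_t\to B,\quad m\mapsto(ym,xm),
\]
and define $\alpha',\beta'$ in the same way for $E'$. The map $\alpha$ is $\alpha'$ followed by the projection $E'_t\to E_t$, and $\beta'$ is this projection followed by $\beta$. Hence $\beta\alpha=\beta'\alpha'$, and this map preserves $P$ by the choice of the family. The hypotheses give
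\begin{equation}\label{exact}
\ker\alpha'=\operatorname{im}\beta'=\operatorname{im}\beta,\qquad\dim\ker\beta=\kappa.
\end{equation}
A graded subspace $Q_t\subset E_t$ completes the family to a submodule if and only if it is $z$-stable and $\alpha(P)\subset Q_t\subset\beta^{-1}(P)$. The same holds in $E'$. So the fibers are the varieties of finite-dimensional $\C[z]$-submodules of
\[
T=\beta^{-1}(P)/\alpha(P)\qquad\text{and}\qquad T'=\beta'^{-1}(P)/\alpha'(P).
\]
Since $\dim\beta^{-1}(P)\leq p+\kappa$, the module $T$ is finite-dimensional and $X_r$ is empty for $r>p+\kappa$.

\emph{Step 2: their Euler characteristics.} By the graded Jordan normal form, $T$ is a direct sum of cyclic modules of dimensions $n_1,\dots,n_\ell$ with homogeneous generators. The map $T'\to T$ is onto, and its kernel $\overline C=C/(C\cap\alpha'(P))$ is a column. Lift the $i$-th generator to a homogeneous element $g_i\in T'$. Then $z^{n_i}g_i\in\overline C=z^{n_i}\overline C$, so after changing the lift we have $z^{n_i}g_i=0$. Thus $T'\cong T\oplus\overline C$.

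Let a torus scale the cyclic summands and $\overline C$ independently. The fixed submodules are the direct sums of submodules of the summands. By (E2),
\[
F(q)=q^{\dim\alpha(P)}f(q),\qquad F'(q)=q^{\dim\alpha'(P)}\frac{f(q)}{1-q},\qquad f(q):=\prod_{i=1}^\ell(1+q+\dots+q^{n_i}).
\]

\emph{Step 3: comparison.} The polynomial $f$ is palindromic of degree $\dim T$, so
\[
F(q^{-1})=q^{-\dim\beta^{-1}(P)}f(q).
\]
By \eqref{exact},
\[
\dim\alpha'(P)=p-\dim(P\cap\operatorname{im}\beta)=p+\kappa-\dim\beta^{-1}(P).
\]
Therefore $(1-q)F'(q)=q^{p+\kappa}F(q^{-1})$, which is \eqref{coefficient} for the fibers.
\end{proof}

In the rest of the paper, $\nu^+$ denotes a partition obtained from $\nu$ by adding one cell $(i_0,j_0)$, and $t=i_0-j_0$. By \eqref{corner},
\begin{equation}\label{corner2}
\text{no removable cell of $\nu$ and no addable cell of $\nu^+$ has content $t$.}
\end{equation}

\section{Orbifold DT theory and the toggle recurrence}

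\subsection{The initial value}

\begin{proposition}\label{DT-base}
We have $\sV_\emptyset\doteq\sum_\eta s_{\eta/\sigma}(\mathbf u)\,s_{\eta/\tau}(\mathbf v)$.
\end{proposition}

\begin{proof}
A 3D partition asymptotic to $(\lambda,\mu,\emptyset)$ is given by its height function $h:\N^2\to\N$. This is any function that is weakly decreasing in both variables and equals $\max(\tau_i,\sigma_j)$ for all but finitely many $(i,j)$. Read $h$ along diagonals: for $c,r\geq0$ put $\eta^c_r=h(r+c,r)$ and $\eta^{-c}_r=h(r,r+c)$. The conditions on $h$ say exactly that the $\eta^c$ are partitions with
\[
\cdots\prec\eta^{-1}\prec\eta^0\succ\eta^1\succ\cdots,\qquad\eta^c=\sigma\ \text{ and }\ \eta^{-c}=\tau\quad(c\gg0).
\]
Up to a Laurent monomial independent of $h$, the weight of the 3D partition is
\[
\prod_{c\geq0}q_c^{|\eta^c|-|\sigma|}\prod_{c<0}q_c^{|\eta^c|-|\tau|}
=\prod_{r\geq0}u_r^{|\eta^r|-|\eta^{r+1}|}\,v_r^{|\eta^{-r}|-|\eta^{-r-1}|}.
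\]
Now apply \eqref{tableau} for each $\eta=\eta^0$.
\end{proof}

\subsection{The recurrence}

\begin{proposition}\label{DT-step}
We have $(1-q_t)\sV_\nu\in\Lambda_t$ and $\sV_{\nu^+}\doteq\rt\big((1-q_t)\sV_\nu\big)$.
\end{proposition}

\begin{proof}
Since $\rt$ is an involution, it suffices to show that Lemma \ref{toggle} applies to the projection $D_\nu\to D_{\nu^+}$. The kernel has the basis $e_{(i_0,j_0,k)}$ with $k\geq\max(\tau_{i_0},\sigma_{j_0})$, so it is a column in the slice $t$.

(a) We may work in one degree at a time. So let $v=\gamma e_{(i,j+1,k)}$ and $w=\gamma'e_{(i+1,j,k)}$ satisfy $xv=yw$ in $D_\nu$, where $i-j=t$ and $\gamma,\gamma'\in\C$. If $\gamma=\gamma'$, then $m=\gamma e_{(i+1,j+1,k)}$ is as required. If $e_{(i,j+1,k)}$ or $e_{(i+1,j,k)}$ is zero, we are free to take $\gamma=\gamma'$. Otherwise both points lie in $S_\nu$. Then $(i,j,k)$ lies in $\N^3$ and in neither $\Cyl_1$ nor $\Cyl_2$. It does not lie in $\Cyl_3$ either, since $(i,j)$ would then be a removable cell of $\nu$, contrary to \eqref{corner2}. Hence $e_{(i,j,k)}\neq0$, and $xv=yw$ forces $\gamma=\gamma'$.

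(b) The common kernel of $x$ and $y$ in $D_{\nu^+}$ is spanned by the $e_{(i,j,k)}$ for which $(i,j)$ is minimal in the layer of $S_{\nu^+}$ at height $k$. Each layer has at most one minimal element of content $t$. For large $k$ the minimal elements are the addable cells of $\nu^+$, and none of them has content $t$ by \eqref{corner2}.
\end{proof}

\section{Orbifold PT theory and the toggle recurrence}

\subsection{The initial value}

\begin{proposition}\label{PT-base}
We have $\sW_\emptyset\doteq\sum_\eta s_{\tau/\eta}(\mathbf u)\,s_{\sigma/\eta}(\mathbf v)$.
\end{proposition}

\begin{proof}
On the region $\Omega=\{(i,j)\in\Z^2:\max(i,j)\geq0\}$ put $h_0(i,j)=\min(\tau_i,\sigma_j)$, where a part with negative index is read as $\infty$. For $\nu=\emptyset$ we have $\mathrm{III}=\emptyset$ and
\[
\mathrm I^-\cup\mathrm{II}=\{(i,j,k):(i,j)\in\Omega,\ 0\leq k<h_0(i,j)\}.
\]
The nonzero graded pieces of $N_\emptyset$ are lines, and $x,y,z$ act by isomorphisms between adjacent nonzero pieces. So the finite-dimensional submodules are the spans of the sets of boxes $\{h(i,j)\leq k<h_0(i,j)\}$, where $h:\Omega\to\N$ is weakly decreasing in both variables and equals $h_0$ at all but finitely many points. (These conditions imply $h\leq h_0$: let $i$ or $j$ tend to $-\infty$.)

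For $c,r\geq0$ put $\eta^c_r=h(r,r-c)$ and $\eta^{-c}_r=h(r-c,r)$. The conditions on $h$ say exactly that the $\eta^c$ are partitions with
\[
\cdots\succ\eta^{-1}\succ\eta^0\prec\eta^1\prec\cdots,\qquad\eta^c=\tau\ \text{ and }\ \eta^{-c}=\sigma\quad(c\gg0).
\]
Up to a Laurent monomial independent of $h$, the weight of the submodule is
\[
\prod_{c\geq0}q_c^{|\tau|-|\eta^c|}\prod_{c<0}q_c^{|\sigma|-|\eta^c|}
=\prod_{r\geq0}u_r^{|\eta^{r+1}|-|\eta^r|}\,v_r^{|\eta^{-r-1}|-|\eta^{-r}|}.
\]
Now apply \eqref{tableau} for each $\eta=\eta^0$.
\end{proof}

\subsection{The recurrence}

\begin{proposition}\label{PT-step}
We have $\sW_\nu\in\Lambda_t$ and $(1-q_t)\sW_{\nu^+}\doteq\rt\sW_\nu$.
\end{proposition}

\begin{proof}
Write $\bM^+=\bM_1\oplus\bM_2\oplus\bM_3^+$ for the module $\bM$ attached to $\nu^+$. The projection $\bM^+\to\bM$ sends $\one$ to $\one$ and has kernel $L=x^{i_0}y^{j_0}\C[z^{\pm1}]\subset\bM_3^+$. It induces a surjection $N_{\nu^+}\to N_\nu$ with kernel $L/(L\cap R\one)$. The element $x^{i_0}y^{j_0}z^k$ of $L$ lies in $R\one$ for large $k$, and does not for $k<0$. So the kernel is a column in the slice $t$. It remains to check the hypotheses of Lemma \ref{toggle}.

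(a) Lift $v$ and $w$ to the slices $t-1$ and $t+1$ of $\bM^+$. Then $xv-yw=f\one$ with $f\in R_t$. As $\nu^+\neq\emptyset$, we have $\bM_3^+/(x,y)\bM_3^+=\C[z^{\pm1}]$, and projecting to this quotient shows that $f(0,0,z)=0$. Write $f=xg-yg'$ with $g\in R_{t-1}$ and $g'\in R_{t+1}$. After replacing the lifts by $v-g\one$ and $w-g'\one$, we have $xv=yw$ in $\bM^+$.

We now find $m$ in each summand separately. In $\bM_1$ take $m=x^{-1}w$, and in $\bM_2$ take $m=y^{-1}v$. For the third summand, write $\bM_3^+=\C[x,y,z^{\pm1}]/J$ and lift $v,w$ to the slices $t-1,t+1$ of $\C[x,y,z^{\pm1}]$, so that $xv-yw\in J_t$. The ideal $J$ is generated by the monomials $x^iy^j$ of the addable cells of $\nu^+$. By \eqref{corner2} none of them has content $t$, so $J_t=xJ_{t-1}+yJ_{t+1}$. We may therefore change the lifts so that $xv=yw$ in $\C[x,y,z^{\pm1}]$. Then $y$ divides $v$, and we take $m=v/y$.

(b) Only finitely many points $(i,j,k)\in\mathrm I^-\cup\mathrm{II}\cup\mathrm{III}$ have content $t$ and $k\geq0$. In degrees with $k<0$ the module $N_\nu$ agrees with $\bM_3$. There the common kernel of $x$ and $y$ is spanned by the $x^iy^jz^k$ with $(i,j)$ a removable cell of $\nu$, and none of these has content $t$ by \eqref{corner2}.
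\end{proof}

\section{Orbifold DT/PT correspondence}

\subsection{A proof of the vertex correspondence}\label{sec-proof}
For $a\leq b$ put $q_{[a,b]}=q_aq_{a+1}\cdots q_b$. Let $\nu^{(c)}$ be the number of cells of $\nu$ of content $c$, and define
\[
M_c=\prod_{a\leq c\leq b}\frac1{1-q_{[a,b]}},\qquad
\varepsilon_c(\nu)=\delta_{c,0}+\nu^{(c-1)}-2\nu^{(c)}+\nu^{(c+1)},\qquad
K_\nu=\prod_{c\in\Z}M_c^{\varepsilon_c(\nu)}.
\]
Only finitely many $\varepsilon_c(\nu)$ are nonzero, and $K_\nu\in\Lambda$ has constant term $1$.

\begin{lemma}\label{K-step}
We have $(1-q_t)K_\nu\in\Lambda_t$ and $K_{\nu^+}=(1-q_t)\,\rt\big((1-q_t)K_\nu\big)$.
\end{lemma}

\begin{proof}
The first cells outside $\nu$ on the diagonals $t-1$, $t$, $t+1$ are $(i_0,j_0+1)$, $(i_0,j_0)$, $(i_0+1,j_0)$. Hence
\[
\varepsilon_t(\nu)=\delta_{i_0,j_0}+\min(i_0,j_0+1)-2\min(i_0,j_0)+\min(i_0+1,j_0)=1.
\]
Let $\deg_\nu$ be the degree on Laurent monomials with $\deg_\nu q_c=\varepsilon_c(\nu)$. Passing from $\nu$ to $\nu^+$ changes $\varepsilon_t$ from $1$ to $-1$, raises $\varepsilon_{t\pm1}$ by $1$, and fixes the other $\varepsilon_c$. In other words, $\deg_{\nu^+}=\deg_\nu\circ\,\rt$.

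Let $\Phi$ be the set of monomials $q_{[a,b]}$ other than $q_t$. Then
\[
(1-q_t)K_\nu=\prod_{m\in\Phi}(1-m)^{-\deg_\nu m},\qquad
\frac{K_{\nu^+}}{1-q_t}=\prod_{m\in\Phi}(1-m)^{-\deg_{\nu^+}m},
\]
and both products converge in $\Lambda_t$. The involution $\rt$ permutes $\Phi$: it exchanges $q_{[a,t-1]}$ with $q_{[a,t]}$ for $a<t$, exchanges $q_{[t+1,b]}$ with $q_{[t,b]}$ for $b>t$, and fixes the rest. So it carries the first product to the second.
\end{proof}

\begin{theorem}\label{generic}
For all partitions $\lambda,\mu,\nu$ we have $\sV_\nu=K_\nu\sW_\nu$ in $\Lambda$.
\end{theorem}

\begin{proof}
We use induction on $|\nu|$. By \eqref{normalize}, at each step it is enough to prove the identity up to a Laurent monomial. Since $u_rv_{r'}=q_{[-r',r]}$, the product in \eqref{cauchy} is $M_0=K_\emptyset$. So the case $\nu=\emptyset$ follows from Propositions \ref{DT-base} and \ref{PT-base}. If $\sV_\nu=K_\nu\sW_\nu$, then Propositions \ref{DT-step} and \ref{PT-step} and Lemma \ref{K-step} give
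\[
\sV_{\nu^+}\doteq\rt\big((1-q_t)K_\nu\big)\cdot\rt\sW_\nu
\doteq\frac{K_{\nu^+}}{1-q_t}\cdot(1-q_t)\sW_{\nu^+}=K_{\nu^+}\sW_{\nu^+}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{general}]
The series $\sV_\nu$, $\sW_\nu$ and $M_c^{\pm1}$ have finitely many terms of each total degree, so we may apply $\spn$ to Theorem \ref{generic}. By Definitions \ref{def-DT} and \ref{def-PT},
\[
V^n_{\lambda\mu\nu}=\spn(K_\nu)\,W^n_{\lambda\mu\nu}.
\]
When all three legs are empty, $N_\emptyset=0$ and this says that $V^n_{\emptyset\emptyset\emptyset}=\spn M_0$. Shifting the indices gives $\spn M_c=V^n_{\emptyset\emptyset\emptyset}(q_c,\dots,q_{c+n-1})$, which depends only on $c$ modulo $n$. For $l\in\Z_n$ we have
\[
\sum_{c\equiv l}\varepsilon_c(\nu)=\delta_{l,0}+|\nu|_{l-1}-2|\nu|_l+|\nu|_{l+1}.
\]
Hence $\spn K_\nu=O_\nu V^n_{\emptyset\emptyset\emptyset}$, which proves Theorem \ref{general}. If $\nu$ is multi-regular, every exponent in $O_\nu$ vanishes, and Theorem \ref{main} follows.
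\end{proof}

\subsection{Remarks on the recurrences}

\begin{remark}
The smallest case with labels is $\lambda=\mu=\nu^+=(1)$, where $t=0$ and $\kappa=1$. Put $A=\sum_{r\geq1}q_{[1,r]}$ and $B=\sum_{r\geq1}q_{[-r,-1]}$. Then $\sW_\emptyset=1+q_0(1+A)(1+B)$, and Lemma \ref{toggle} gives
\[
\sW_{(1)}=\frac{q_0+(1+q_0A)(1+q_0B)}{1-q_0}=1+2q_0+2q_0^2+q_0q_1+q_0q_{-1}+\cdots.
\]
The coefficient of $q_0$ is the Euler characteristic of the $\mathbb P^1$ of labels of the box at the origin.
\end{remark}

\begin{remark}\label{comparison}
Remark 6.4 of the arXiv version of \cite{Lin} asserts that the formula of Theorem \ref{general} cannot hold for all triples of partitions when $n>1$. That assertion is deduced from the condensation recurrence \cite[Equation (2)]{Lin}, which does not hold as printed. For $\lambda=\nu=(1)$ and $\mu=\emptyset$ it reads
\[
q_0V^n_{(1)\emptyset(1)}V^n_{\emptyset\emptyset\emptyset}=q_0V^n_{\emptyset\emptyset(1)}V^n_{(1)\emptyset\emptyset}+\big(V^n_{\emptyset\emptyset\emptyset}\big)^2.
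\]
The linear terms of the two sides are $q_{-1}+q_0+q_1$ and $3q_0$, which differ for $n>1$. The last two factors come from dimer configurations whose origins have been moved to the neighboring diagonals, so their colors should be shifted by $+1$ and $-1$. With these shifts the last term becomes $\spn(M_1M_{-1})$. The objection of \cite[Remark 6.4]{Lin} then disappears, because $K_{(1)}K_\emptyset=M_1M_{-1}$.
\end{remark}

\end{document}
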